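\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\wkd}{\mathrm{w}\diamondsuit}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\baire}{{}^{\omega}\omega}

\title{Nonvanishing higher derived limits from a single cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casarosa and Lambie-Hanson showed that $\mathfrak{d}=\omega_n$ implies
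$\lim^n\A[\Z^{(\omega_n)}]\neq 0$, that together with weak diamonds it implies
$\lim^n\A\neq 0$, and that consistently $\lim^k\A\neq 0$ for every $k\geq 2$.
We give short proofs of all three results. They rest on one recursively defined
cocycle, of which the required integer-valued cocycles are homomorphic images.
Our model for the third result uses random reals in place of weak diamonds, and
it has the least possible dominating number, $\aleph_{\omega+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Whether the derived limits of an inverse system of abelian groups vanish can
depend on the ambient set theory. The best studied examples are indexed by
$\baire$ under the pointwise order. For $f\in\baire$, put
\[
  I_f=\{(m,\ell)\in\omega\times\omega\mid \ell<f(m)\}.
\]
Given an abelian group $G$, the system $\A[G]$ assigns to $f$ the group of
finitely supported functions from $I_f$ to $G$, and its bonding maps are
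restrictions. We abbreviate $\A[\Z]$ to $\A$.

Marde\v{s}i\'{c} and Prasolov \cite{mp} found the groups $\lim^n\A$, $n\geq 1$,
as obstructions to the additivity of strong homology. It is consistent that they
all vanish \cite{blh,bhlh}. Our concern is with results in the opposite direction.
\begin{itemize}
  \item Dow, Simon, and Vaughan \cite{dsv} derived $\lim^1\A\neq 0$ from
  $\mathfrak{d}=\aleph_1$.
  \item Bergfalk \cite{bergfalk} derived $\lim^2\A\neq 0$ from
  $\mathfrak{b}=\mathfrak{d}=\aleph_2$ and $\diamondsuit(S^2_1)$.
  \item Veli\v{c}kovi\'{c} and Vignati \cite{vv} derived $\lim^n\A\neq 0$ from
  $\mathfrak{b}=\mathfrak{d}=\aleph_n$ and weak diamonds. Casarosa \cite{scales}
  weakened the hypothesis $\mathfrak{b}=\mathfrak{d}$.
\end{itemize}
Casarosa and Lambie-Hanson \cite{clh} then proved the following two theorems.

\begin{thma}
Let $1\leq n<\omega$ and assume $\mathfrak{d}=\omega_n$.
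\begin{enumerate}
  \item $\lim^n\A[\Z^{(\omega_n)}]\neq 0$.
  \item If $\wkd(S^{k+1}_k)$ holds for every $k<n$, then $\lim^n\A\neq 0$.
\end{enumerate}
Consequently, the vanishing of $\lim^n\A[G]$ for all $n\geq 1$ and all abelian
groups $G$ requires $2^{\aleph_0}\geq\aleph_{\omega+1}$.
\end{thma}

\begin{thmb}
Each of the following is consistent relative to $\mathsf{ZFC}$.
\begin{enumerate}
  \item For a given $2\leq n<\omega$: $\mathfrak{b}=\mathfrak{d}=\aleph_n$, and
  $\lim^k\A\neq 0$ whenever $2\leq k\leq n$.
  \item $\lim^k\A\neq 0$ whenever $2\leq k<\omega$.
\end{enumerate}
\end{thmb}

The closest later work is that of Bannister \cite{bannister}. Using chains of
elementary submodels and a Hausdorff gap theorem, he reproved Theorem A(2) without
$\wkd(S^1_0)$ and outlined a second proof of Theorem A(1). In other directions,
Bannister and Moore \cite{bm} combined the constructions behind Theorem B with
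$\lim^1\A\neq 0$, and Casarosa \cite{club} obtained $\lim^2\A\neq 0$ using
$\clubsuit$-type principles.

Here we give simpler proofs of both theorems. We keep the strategy of
\cite{bergfalk,vv,clh,bannister}, in which nontrivial objects of degree $k-1$ are
inserted at stationarily many stages of a construction in degree $k$. The savings
come from four changes.
\begin{itemize}
  \item We work with exact cocycles in an augmented complex, instead of families
  that cohere modulo finite sets. The inductions for Theorem A then start in
  degree $0$, and degrees $1$ and $2$ need no separate treatment.
  \item We build one cocycle, in which each stage gets its own summand of the
  coefficient group. Fresh summands are already used for Theorem A(1) in
  \cite{clh}, and the idea goes back to Mitchell \cite{mitchell}. We observe that
  homomorphic images of this cocycle also prove Theorem A(2). This removes the
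  binary trees of coherent families built in \cite{vv,clh,bannister}.
  \item We ask only that the dominating family be a \emph{free sequence}. This
  property passes at once to the subfamilies that occur in the induction. It
  replaces the ascending sequences of \cite{clh} and the elementary submodels of
  \cite{bannister}.
  \item For Theorem B, flipping one bit of a random sequence does the work of
  weak diamond, so no model of infinitely many weak diamonds is needed.
\end{itemize}
The last change also gives Theorem B(2) with
$\mathfrak{b}=\mathfrak{d}=\aleph_{\omega+1}$. This value of $\mathfrak{d}$ is
optimal by Goblot's theorem \cite{goblot}. Whether it can be attained was left
open in \cite{clh}, where $\mathfrak{d}=\aleph_{\omega+2}$.

Section \ref{sec:cocycles} sets up the complex and proves the standard facts that
we need about it. Section \ref{sec:free} contains the main construction. Theorem A
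is deduced in Section \ref{sec:dom}, and Theorem B in Section \ref{sec:squares}.

\subsection{Notation and conventions}

Throughout, $X=\omega\times\omega$. We write $G^{(x)}$ for the group of finitely
supported functions from $x$ to $G$, and view it as a subgroup of $G^{(y)}$ when
$x\subseteq y$. Functions are added on the intersection of their domains. A star,
as in $\subseteq^*$, allows finitely many exceptions. Deleting entry $i$ from a
tuple $a$ gives the tuple $a^i$.

For sets of ordinals, $a<b$ means that each element of $a$ is below each element
of $b$, $\cf(J)$ is the cofinality of the order type of $J$, and $\Lim(C)$ is the
set of nonzero $\beta\in C$ with $\sup(C\cap\beta)=\beta$. We put
$S^{k+1}_k=\{\gamma<\omega_{k+1}\mid\cf(\gamma)=\omega_k\}$. For a stationary
subset $S$ of a regular uncountable $\kappa$, the \emph{weak diamond} $\wkd(S)$ of
Devlin and Shelah \cite{ds} says that each $F\colon{}^{<\kappa}2\to 2$ admits a
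$g\in{}^\kappa 2$ such that, for each $b\in{}^\kappa 2$, stationarily many
$\gamma\in S$ satisfy $g(\gamma)=F(b\res\gamma)$.

\section{Cocycles, coboundaries, and derived limits}\label{sec:cocycles}

\subsection{Finitely supported cochains}

Fix an indexed family of sets $x_\alpha\subseteq X$.

\begin{definition}
Let $J$ be a set of indices, $Y\subseteq X$, $G$ an abelian group, and $k\geq -1$.
A \emph{$k$-cochain on $(J,Y)$ with coefficients in $G$} is a family
\[
  c=\langle c_a\in G^{(Y_a)}\mid a\in J^{k+1}\rangle,
  \qquad\text{where } Y_a=Y\cap\bigcap_{i\leq k}x_{a(i)},
\]
such that $c_a$ is zero if $a$ has a repeated entry, and changes sign when two
entries of $a$ are exchanged. In particular, a $(-1)$-cochain is an element of
$G^{(Y)}$. The usual differential
\[
  (\delta c)_b=\sum_{i\leq k+1}(-1)^i c_{b^i}\qquad(b\in J^{k+2})
\]
makes the cochains a complex, whose cohomology we denote by $\HH^k(J,Y;G)$. If
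$c=\delta d$, then $c$ is a \emph{coboundary} and $d$ is a \emph{primitive} of $c$.
A cocycle with no primitive is \emph{nontrivial}.
\end{definition}

A cochain can be restricted to $J'\subseteq J$, which we write as $c\res J'$, and
to $Y'\subseteq Y$, which we leave implicit. Both operations commute with $\delta$,
as do homomorphisms of the coefficient group. In recursive constructions of
cochains we always take unions at limit stages.

Let $\gamma\notin J$ and $k\geq 0$. A $k$-cochain on $(J\cup\{\gamma\},Y)$ amounts
to a pair $(c,u)$. Here $c$ is its restriction to $J$, and $u$ is the
$(k-1)$-cochain on $(J,Y\cap x_\gamma)$ for which $u_a$ is the value at
$\langle\gamma\rangle^\frown a$. The definition of $\delta$ then reads
\begin{equation}\label{eq:cone}
  \delta(c,u)=(\delta c,\ c-\delta u).
\end{equation}
Our first use of this identity is a form of Goblot's theorem \cite{goblot}
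(compare \cite[Proposition 2.7]{clh}).

\begin{lemma}\label{lem:goblot}
If $k\geq 0$ and $|J|<\aleph_k$, then $\HH^k(J,Y;G)=0$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, a cocycle consists of finitely many finitely
supported functions that agree on overlaps. Their union, extended by zero to $Y$,
is a primitive.

For $k\geq 1$, well-order $J$ so that its proper initial segments have size less
than $\aleph_{k-1}$. We build a primitive of a given cocycle along this order.
Let $J'$ be the set of predecessors of $\gamma$, write the cocycle on
$J'\cup\{\gamma\}$ as $(c,u)$, and let $d$ be the primitive of $c$ built so far.
By \eqref{eq:cone}, $\delta(d-u)=c-\delta u=0$ on $(J',Y\cap x_\gamma)$. By
induction, $d-u=\delta v$ for some $v$, and then $\delta(d,v)=(c,u)$.
\end{proof}

The next lemma is not needed for Theorem A. Its second clause corresponds to
\cite[Proposition 2.5]{clh}.

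\begin{lemma}\label{lem:top}
Let $k\geq 1$.
\begin{enumerate}
  \item If some $\beta\in J$ satisfies $Y\cap x_\alpha\subseteq^* x_\beta$ for all
  $\alpha\in J$, then $\HH^k(J,Y;G)=0$.
  \item Suppose that $J'\subseteq J$, and that for each $\alpha\in J$ there is
  $\beta\in J'$ with $Y\cap x_\alpha\subseteq^* x_\beta$. If
  $\HH^k(J',Y;G)\neq 0$, then $\HH^k(J,Y;G)\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $p\in\bigcup_{\alpha\in J}x_\alpha$, choose $v(p)\in J$ with
$p\in x_{v(p)}$, taking $v(p)=\beta$ when possible. Given a cocycle $c$, put
$d_a(p)=c_{\langle v(p)\rangle^\frown a}(p)$ for $a\in J^k$ and $p\in Y_a$. As $a$
is nonempty, $Y_a\subseteq^*x_\beta$. So $d_a$ agrees with
$c_{\langle\beta\rangle^\frown a}$ off a finite set, and is finitely supported.
The equation $(\delta c)_{\langle v(p)\rangle^\frown b}(p)=0$ says that
$c_b(p)=(\delta d)_b(p)$.

(2) Extend a nontrivial cocycle from $J'$ to $J$ one index at a time. Suppose that
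we have reached a cocycle $c$ on $J''\supseteq J'$ and that $\gamma$ is next. By
(1), $c$ has a primitive $u$ on $(J'',Y\cap x_\gamma)$, and $(c,u)$ is a cocycle by
\eqref{eq:cone}. The final cocycle is nontrivial because its restriction to $J'$ is.
\end{proof}

\subsection{Derived limits}

The following description is standard; see, for example, \cite[Section 2]{blh}.

\begin{proposition}\label{prop:lim}
If $\{f_\alpha\mid\alpha\in J\}$ is cofinal in $(\baire,\leq)$ and
$x_\alpha=I_{f_\alpha}$, then $\lim^k\A[G]\cong\HH^k(J,X;G)$ for all $k\geq 1$.
\end{proposition}

\begin{proof}
We have $\lim=\mathrm{Hom}(\mathbf{Z},-)$, where $\mathbf{Z}$ is the constant system
with value $\Z$, and so $\lim^k=\mathrm{Ext}^k(\mathbf{Z},-)$. Let $\mathbf{P}_f$ be
the subsystem of $\mathbf{Z}$ that is $\Z$ at each $g\leq f$ and zero elsewhere. Then
$\mathrm{Hom}(\mathbf{P}_f,-)$ is evaluation at $f$, so $\mathbf{P}_f$ is projective.

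Assign to each $g$ the oriented chain complex of the full simplex on the nonempty
set $\{\alpha\in J\mid g\leq f_\alpha\}$. Simplices are acyclic, so this is a
resolution of $\mathbf{Z}$. Its term of degree $k$ is the direct sum, over the
$(k+1)$-element sets $a\subseteq J$, of the systems $\mathbf{P}_f$ with
$f=\min_{\alpha\in a}f_\alpha$. For this $f$ we have
$I_f=\bigcap_{\alpha\in a}x_\alpha$. Hence $\mathrm{Hom}(-,\A[G])$ turns the
resolution into our complex in degrees $\geq 0$.
\end{proof}

\section{Free sequences and nontrivial cocycles}\label{sec:free}

We first describe the passage from degree $k-1$ to degree $k$. Fix $k\geq 1$, a
regular uncountable $\kappa$, subsets $Y$ and $x_\alpha$ ($\alpha<\kappa$) of $X$,
and an abelian group $G$. For each $\gamma<\kappa$, let $t^\gamma$ be a
$(k-1)$-cocycle on $(\gamma,Y\cap x_\gamma)$ with coefficients in $G$, and let
$\iota_\gamma\colon G\to G^{(\kappa)}$ be the inclusion of the summand indexed by
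$\gamma$.

\begin{definition}\label{def:universal}
A $k$-cocycle $c$ on $(\kappa,Y)$ with coefficients in $G^{(\kappa)}$ is
\emph{universal} for $\langle t^\gamma\mid\gamma<\kappa\rangle$ if, for each
$\gamma<\kappa$, there is a primitive $u^\gamma$ of $c\res\gamma$ with coefficients
in $G^{(\gamma)}$ such that
\begin{equation}\label{eq:rec}
  c\res(\gamma+1)=(c\res\gamma,\ u^\gamma+\iota_\gamma t^\gamma).
\end{equation}
\end{definition}

Read \eqref{eq:rec} as a recursive definition. By \eqref{eq:cone}, its right side
is a cocycle, and it has coefficients in $G^{(\gamma+1)}$. So the recursion
continues as long as $u^\gamma$ can be found. By Lemma \ref{lem:goblot},
\emph{a universal cocycle always exists when $\kappa=\omega_k$}.

\begin{lemma}\label{lem:step}
Suppose that $c$ is universal, and that $t^\gamma$ is nontrivial for every $\gamma$
in a stationary set $S\subseteq\kappa$.
\begin{enumerate}
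  \item $\HH^k(\kappa,Y;G^{(\kappa)})\neq 0$.
  \item If $G=\Z$ and $\wkd(S)$ holds, then $\HH^k(\kappa,Y;\Z)\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\pi$ is a homomorphism defined on $G^{(\kappa)}$ and that
$\pi c=\delta d$. Restrict this equation to $\gamma+1$ and compare second
components, using \eqref{eq:cone} and \eqref{eq:rec}. We find that
\begin{equation}\label{eq:key}
  d\res\gamma-\pi u^\gamma-\pi\iota_\gamma t^\gamma
  \text{ is a coboundary on }(\gamma,Y\cap x_\gamma).
\end{equation}

(1) Suppose that $c=\delta d$. Each $d_a$ involves only finitely many summands of
$G^{(\kappa)}$, so $d\res\gamma$ has coefficients in $G^{(\gamma)}$ for club many
$\gamma$. Take such a $\gamma$ in $S$, and project \eqref{eq:key}, with $\pi$ the
identity, to the summand indexed by $\gamma$. The first two terms vanish, so
$t^\gamma$ is a coboundary. This is a contradiction.

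(2) For a binary sequence $g$, put $\pi_g(z)=\sum_\xi g(\xi)z(\xi)$. Suppose that
$g\in{}^\kappa 2$ and $\pi_g c=\delta d$. We have
$\pi_g\iota_\gamma t^\gamma=g(\gamma)t^\gamma$ and
$\pi_g u^\gamma=\pi_{g\res\gamma}u^\gamma$. Hence, for $\gamma\in S$,
\eqref{eq:key} gives
\begin{equation}\label{eq:decode}
  g(\gamma)=0\iff d\res\gamma-\pi_{g\res\gamma}u^\gamma
  \text{ is a coboundary on }(\gamma,Y\cap x_\gamma).
\end{equation}
Thus $g(\gamma)$ can be read off from $g\res\gamma$ and $d\res\gamma$. Weak diamond
supplies a $g$ for which this is impossible, as we now check.

Put $T_\gamma=\gamma\sqcup(\gamma^k\times\Z^{(X)})$ for $\gamma\leq\kappa$. Code a
pair $(g\res\gamma,d\res\gamma)$ by the subset of $T_\gamma$ consisting of the
support of $g\res\gamma$ and the graph of $d\res\gamma$. The sets $T_\gamma$
increase continuously and have size less than $\kappa$ for $\gamma<\kappa$. So,
after identifying $T_\kappa$ with $\kappa$, we have $T_\gamma=\gamma$ for all
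$\gamma$ in a club $D$. For $\gamma\in D$ and $\sigma\in{}^\gamma 2$, let
$F(\sigma)=1$ if $\sigma$ codes a pair satisfying the right side of
\eqref{eq:decode}. Let $F$ be $0$ elsewhere, and let $g$ witness $\wkd(S)$ for $F$.
If $\pi_g c=\delta d$ and $b\in{}^\kappa 2$ codes $(g,d)$, then \eqref{eq:decode}
says that $g(\gamma)\neq F(b\res\gamma)$ for all $\gamma\in S\cap D$. This
contradicts the choice of $g$, so $\pi_g c$ is nontrivial.
\end{proof}

To iterate the lemma, we need a property that survives the passage from $Y$ to
$Y\cap x_\gamma$.

\begin{definition}
Let $\langle x_\alpha\mid\alpha\in J\rangle$ be indexed by a set of ordinals. We
call $J$ \emph{free over $Y$} if
\[
  \Big(Y\cap\bigcap_{\beta\in b}x_\beta\Big)\setminus\bigcup_{\alpha\in a}x_\alpha
\]
is infinite for all finite $a,b\subseteq J$ with $a<b$ and $b\neq\emptyset$.
\end{definition}

Up to complementation, this is the usual notion of a free sequence in the Boolean
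algebra $\mathcal{P}(Y)/\mathrm{fin}$; see \cite{monk}. Ascending sequences have
this property along a club \cite[Remark 3.4]{clh}. If $J$ is free over $Y$ and
$\gamma\in J$, then every subset of $J\cap\gamma$ is free over $Y\cap x_\gamma$,
as one sees by adding $\gamma$ to $b$.

\begin{theorem}\label{thm:free}
Suppose that $k<\omega$, that $J$ is free over $Y$, and that
$|J|=\cf(J)=\aleph_k$.
\begin{enumerate}
  \item $\HH^k(J,Y;\Z^{(\omega_k)})\neq 0$.
  \item If $\wkd(S^{i+1}_i)$ holds for every $i<k$, then $\HH^k(J,Y;\Z)\neq 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
List $J$ without repetitions as $\langle\alpha_\xi\mid\xi<\omega_k\rangle$ so that,
for even $\xi$, the ordinal $\alpha_\xi$ lies above
$J_\xi=\{\alpha_\eta\mid\eta<\xi\}$. (Limit ordinals are even.) The even steps are
possible because $|J_\xi|<\cf(J)$. At odd steps, take the first unused element in
a fixed enumeration of $J$ of length $\omega_k$; this exhausts $J$. We now argue by
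induction on $k$.

Let $k=0$. By freeness, for each even $\xi<\omega$ there is a point
\[
  p_\xi\in(Y\cap x_{\alpha_\xi})\setminus\bigcup_{\alpha\in J_\xi}x_\alpha.
\]
These points are distinct, and each $x_\alpha$ with $\alpha\in J$ contains only
finitely many of them. For any $G\neq 0$, take a function $Y\to G$ whose support is
the set of these points. Its restrictions to the sets $Y\cap x_\alpha$ form a
$0$-cocycle. A primitive would have finite support and yet be nonzero at every
$p_\xi$, so there is none.

Let $k\geq 1$ and $\xi\in S^k_{k-1}$. The $\alpha_\eta$ with $\eta<\xi$ even are
increasing and cofinal in $J_\xi$, so $|J_\xi|=\cf(J_\xi)=\aleph_{k-1}$. Since
$\alpha_\xi$ lies above $J_\xi$, the set $J_\xi$ is free over
$Y\cap x_{\alpha_\xi}$. By induction there is a nontrivial $(k-1)$-cocycle $t^\xi$
on $(J_\xi,Y\cap x_{\alpha_\xi})$, with coefficients in $G=\Z^{(\omega_{k-1})}$ for
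(1) and in $G=\Z$ for (2). Put $t^\xi=0$ for all other $\xi<\omega_k$. Now apply
Lemma \ref{lem:step} to $\langle x_{\alpha_\xi}\mid\xi<\omega_k\rangle$ and a
universal cocycle for the $t^\xi$. For (1), note that
$G^{(\omega_k)}\cong\Z^{(\omega_k)}$.
\end{proof}

\section{Free dominating families}\label{sec:dom}

It remains to find a dominating family that is free. We use a familiar property of
nondecreasing functions, which also underlies \cite{canjar} and
\cite[Proposition 4.3]{clh}.

\begin{lemma}\label{lem:dom}
There is a cofinal family $\{f_\alpha\mid\alpha<\mathfrak{d}\}$ in $(\baire,\leq)$
such that, with $x_\alpha=I_{f_\alpha}$, the index set $\mathfrak{d}$ is free
over $X$.
\end{lemma}

\begin{proof}
Closing a dominating family under finite changes gives a cofinal family
$\{h_\alpha\mid\alpha<\mathfrak{d}\}$ in $(\baire,\leq)$. We choose
$f_\gamma\geq h_\gamma$ recursively. For finite $a$, write $M_a$ for the pointwise
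maximum of $\{f_\alpha\mid\alpha\in a\}$, with $M_\emptyset=0$. We maintain that
\[
  E(a,b)=\{m<\omega\mid M_a(m)<f_\beta(m)\text{ for all }\beta\in b\}
\]
is infinite for all finite $a<b$. This suffices, since for $m\in E(a,b)$ the point
$(m,M_a(m))$ lies in every $x_\beta$ with $\beta\in b$ and in no $x_\alpha$ with
$\alpha\in a$.

At stage $\gamma$, each pair $a<b$ of finite subsets of $\gamma$ gives a function
$m\mapsto M_a(m^+)$, where $m^+$ is the least element of $E(a,b)$ that is at least
$m$. There are fewer than $\mathfrak{d}$ such functions, so some nondecreasing
$f_\gamma\geq h_\gamma$ exceeds each of them infinitely often. Whenever
$f_\gamma(m)>M_a(m^+)$, we also have $f_\gamma(m^+)>M_a(m^+)$. Hence
$E(a,b\cup\{\gamma\})$ is infinite. The only other new pairs have $b=\emptyset$,
and $E(a,\emptyset)=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem \ref{thm:free} to the family of Lemma \ref{lem:dom}, with $k=n$,
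$J=\omega_n$, and $Y=X$. Proposition \ref{prop:lim} gives (1) and (2). Finally, if
$2^{\aleph_0}<\aleph_{\omega+1}$, then $2^{\aleph_0}<\aleph_\omega$ by K\"onig's
theorem. So $\mathfrak{d}=\omega_n$ for some $1\leq n<\omega$, and (1) applies.
\end{proof}

\begin{remark}
Bannister's way of avoiding $\wkd(S^1_0)$ \cite{bannister} fits into this proof.
Call $J$ \emph{$\sigma$-directed} if every countable subfamily of
$\{x_\alpha\mid\alpha\in J\}$ has a $\subseteq^*$-upper bound in that family. The
index set in Lemma \ref{lem:dom} is $\sigma$-directed. For such $J$, the induction
for Theorem \ref{thm:free}(2) can start at $k=1$ with no weak diamond.

Indeed, when $k=1$, the sets $Y\cap x_\alpha$ contain a cofinal, strictly
$\subseteq^*$-increasing chain $\langle z_\xi\mid\xi<\omega_1\rangle$. For any such
chain of subsets of a countable set, there are sets $y_\xi$ such that
$y_\xi=^*y_\eta\cap z_\xi$ for $\xi<\eta$, but no $y$ satisfies
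$y_\xi=^*y\cap z_\xi$ for all $\xi$ \cite[Theorem 3.3.13]{walks}. The differences
$\chi_{y_\eta}-\chi_{y_\xi}$ of characteristic functions form a $1$-cocycle on the
chain. If $d$ were a primitive, then the functions $\chi_{y_\xi}-d_\xi$ would have a
common extension, and the preimage of $1$ under it would be such a $y$. Now apply
Lemma \ref{lem:top}(2).

When $k\geq 2$, recall that $[\omega_{k-1}]^{\aleph_0}$ has a cofinal subset of size
$\aleph_{k-1}$. So, for club many $\xi<\omega_k$, every countable subset of every
$J_\eta$ with $\eta<\xi$ has a bound in $J_\xi$. For $\xi\in S^k_{k-1}$ in this club,
$J_\xi$ is $\sigma$-directed. Intersecting with a club does not affect weak diamond,
so the inductive step goes through.
\end{remark}

\section{Simultaneous nonvanishing from squares and random reals}\label{sec:squares}

Let $\theta$ be an infinite cardinal, and let $r\in{}^\theta 2$ be random over $V$,
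that is, generic for the measure algebra of ${}^\theta 2$. We use the following
standard facts \cite{kunen,jech}. The algebra is ccc, and each condition depends on
only countably many coordinates. Every element of $\baire$ in $V[r]$ lies below one
in $V$. If $B\in V$ is a subset of $\theta$, then $r\res(\theta\setminus B)$ is
random over $V[r\res B]$.

We first show that $r$ can replace weak diamond. Cohen reals are put to a similar
use for Whitehead groups in \cite{blhs}.

\begin{lemma}\label{lem:random}
In $V[r]$, Lemma \ref{lem:step}(2) holds for $\kappa<\theta$ without the hypothesis
$\wkd(S)$. Hence Theorem \ref{thm:free}(2) holds there for $\omega_k<\theta$ without
any weak diamonds.
\end{lemma}

\begin{proof}
The sets $Y$ and $x_\alpha$, the cocycle $c$, and the cochains $u^\gamma$ are together
coded by a subset of $\kappa$. So they lie in $V[r\res B]$ for some $B\in V$ of size
at most $\kappa$. Taking this as the ground model and relabeling the remaining
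coordinates, we may assume that they lie in $V$. We claim that $\pi_g c$ is
nontrivial in $V[r]$, where $g=r\res\kappa$.

Otherwise some condition $p$ in the generic filter forces
$\pi_{\dot g}c=\delta\dot d$, for some name $\dot d$ with value $d$. Work in $V$.
For each $a\in\kappa^k$, choose a maximal antichain below $p$ deciding
$\dot d_a\in\Z^{(Y_a)}$. Let $B_a$ be a countable set of coordinates on which $p$
and all members of this antichain depend. Since $S$ is stationary in $V[r]$, there
is a nonzero $\gamma\in S$ such that $B_a\cap\kappa\subseteq\gamma$ for all
$a\in\gamma^k$.

Let $r'$ be $r$ with coordinate $\gamma$ flipped. The flip induces an automorphism of
the measure algebra, so $r'$ is random over $V$, and clearly $V[r']=V[r]$. The
automorphism fixes $p$ and every member of the antichains chosen for
$a\in\gamma^k$. Therefore the values $g',d'$ of $\dot g,\dot d$ under $r'$ satisfy
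\[
  \pi_{g'}c=\delta d',\qquad d'\res\gamma=d\res\gamma,\qquad
  g'\res\gamma=g\res\gamma,\qquad g'(\gamma)\neq g(\gamma).
\]
This contradicts \eqref{eq:decode}, applied in $V[r]$ to $(g,d)$ and to $(g',d')$.

The second assertion follows because the proof of Theorem \ref{thm:free} uses weak
diamond only through Lemma \ref{lem:step}(2).
\end{proof}

Next we need universal $k$-cocycles of length greater than $\omega_k$. As in
\cite[Lemma 5.3]{clh}, a square sequence takes over from Goblot's theorem. The
principle $\square_\mu$ provides clubs $C_\gamma\subseteq\gamma$ of order type at
most $\mu$, for limit ordinals $\gamma<\mu^+$, such that
$C_\beta=C_\gamma\cap\beta$ whenever $\beta\in\Lim(C_\gamma)$.

\begin{lemma}\label{lem:square}
Assume $\square_\mu$. Let $k\geq 2$, let $\langle x_\alpha\mid\alpha<\mu^+\rangle$ be
$\subseteq^*$-increasing, and let $Y=X$. Every stationary set of nonzero limit
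ordinals below $\mu^+$ has a stationary subset $S$ with the following property. If
the $(k-1)$-cocycles $t^\gamma$ are zero for $\gamma\notin S$, then
$\langle t^\gamma\mid\gamma<\mu^+\rangle$ has a universal cocycle.
\end{lemma}

\begin{proof}
Choose a stationary subset $S$ on which $\otp(C_\gamma)$ has a constant value $\rho$.
From each $C_\gamma$ of order type greater than $\rho$, delete the first $\rho+1$
elements. The new clubs still cohere, and now $\Lim(C_\gamma)\cap S=\emptyset$ for
all $\gamma$.

We carry out the recursion \eqref{eq:rec}. At stage $\gamma$ we work with
coefficients in $G^{(\gamma)}$ and must find a primitive $u^\gamma$ of
$c\res\gamma$. For limit $\gamma$, we also require $u^\gamma$ to extend $u^\beta$ for
all $\beta\in\Lim(C_\gamma)$. Start with $u^0=0$.

\textbf{Case 1: $\gamma$ is a successor.} Use Lemma \ref{lem:top}(1).

\textbf{Case 2: $\gamma$ is a limit and $\Lim(C_\gamma)$ is unbounded in $\gamma$.}
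By coherence, the $u^\beta$ with $\beta\in\Lim(C_\gamma)$ extend one another. Take
their union.

\textbf{Case 3: $\gamma$ is a limit and $\Lim(C_\gamma)$ is bounded in $\gamma$.}
Then $\cf(\gamma)=\omega$. Let $\beta=\max(\Lim(C_\gamma)\cup\{0\})$. By coherence it
is enough to extend $u^\beta$. Since $\beta\notin S$, we have $t^\beta=0$, so
$(u^\beta,0)$ is a primitive of $c\res(\beta+1)$. We extend it along an
$\omega$-sequence of successor ordinals cofinal in $\gamma$, as follows. Let
$\eta<\eta'<\gamma$ be successors, and let $d$ be a primitive of $c\res\eta$. Then
$d-u^{\eta'}\res\eta$ is a cocycle of degree $k-1\geq 1$, so it equals some
$\delta e$ by Lemma \ref{lem:top}(1). Extend $e$ by zero to $\eta'$. Then
$u^{\eta'}+\delta e$ is a primitive of $c\res\eta'$ extending $d$.
\end{proof}

\begin{theorem}\label{thm:simul}
Suppose that $V$ satisfies $\square_\mu$ and $\mathfrak{b}=\mathfrak{d}=\mu^+$, and
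that $\theta>\mu^+$. Then $V[r]$ satisfies $\mathfrak{b}=\mathfrak{d}=\mu^+$, and
$\lim^k\A\neq 0$ for all $2\leq k<\omega$ with $\omega_{k-1}\leq\mu$.
\end{theorem}

\begin{proof}
In $V$, fix a $<^*$-increasing sequence $\langle f_\alpha\mid\alpha<\mu^+\rangle$ of
positive functions that is cofinal in $(\baire,\leq)$. Now work in $V[r]$. The
sequence is still cofinal, so $\mathfrak{b}=\mathfrak{d}=\mu^+$. Cardinals are
preserved, so $\square_\mu$ holds. Put $x_\alpha=I_{f_\alpha}$. Since the sequence is
$<^*$-increasing, $\mu^+$ is free over $X$.

Fix $k$, and let $\gamma<\mu^+$ have cofinality $\omega_{k-1}$. A cofinal set
$J\subseteq\gamma$ of order type $\omega_{k-1}$ is free over $x_\gamma$, so
$\HH^{k-1}(J,x_\gamma;\Z)\neq 0$ by Lemma \ref{lem:random}. By Lemma
\ref{lem:top}(2), $\HH^{k-1}(\gamma,x_\gamma;\Z)\neq 0$.

Apply Lemma \ref{lem:square} to the set of all such $\gamma$ to obtain $S$. Choose
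$t^\gamma$ nontrivial for $\gamma\in S$ and zero elsewhere. There is then a universal
cocycle, so $\HH^k(\mu^+,X;\Z)\neq 0$ by Lemma \ref{lem:random}. By Proposition
\ref{prop:lim}, $\lim^k\A\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mu=\aleph_{n-1}$ for (1), and $\mu=\aleph_\omega$ for (2). By Jensen
\cite{jensen}, $\square_\mu$ holds in $L$. The finite support iteration of Hechler
forcing of length $\mu^+$ is ccc, so it preserves $\square_\mu$, and it forces
$\mathfrak{b}=\mathfrak{d}=\mu^+$. Apply Theorem \ref{thm:simul} over this extension
of $L$, with $\theta=\mu^{++}$.
\end{proof}

\begin{remark}
One can also have $2^{\aleph_0}=\mu^+$ in these models. Take $\theta=\mu^+$, and
choose the square sequence and the sets $S$ in $L$. There $\diamondsuit(S)$ holds
\cite{jensen}. It is preserved by ccc forcing of size $\mu^+$ (see
\cite[Section 4]{bannister}) and implies $\wkd(S)$. So Lemma \ref{lem:step}(2) can
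replace the last use of Lemma \ref{lem:random} in the proof of Theorem
\ref{thm:simul}.
\end{remark}

\end{document}
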